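\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\qbin}[2]{\genfrac[]{0pt}{}{#1}{#2}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{A short proof of Lampe's theorem on the quantum cluster algebra of Kronecker type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $w$ be an element of length four in the Weyl group of type $A_1^{(1)}$. Lampe proved that $U_q^+(w)$ is a quantum cluster algebra whose cluster variables are rescaled dual canonical basis elements, and he computed their Laurent expansions. We give a short proof of these results. A twist of the multiplication makes the frozen variables central. We then define the cluster variables by a linear recursion with constant coefficients. Since left and right multiplications commute, the recursion holds on both sides. This one observation gives bar-invariance, quasi-commutativity and the exchange relations.
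\end{abstract}

\section{Introduction}

Fomin and Zelevinsky (\cite{FZ}) designed {\it cluster algebras} in the expectation that cluster monomials would belong to {\it dual canonical bases}. These bases live in quantum groups, so the expectation is best phrased for the {\it quantum cluster algebras} of Berenstein-Zelevinsky (\cite{BZ1}).

Lampe (\cite{La}) studied the smallest example with infinitely many cluster variables. It is the algebra $U_q^+(w)$ of type $A_1^{(1)}$ with $w=s_1s_2s_1s_2$, which deforms a cluster algebra $\A(\mathcal{C}_M)$ that Gei\ss-Leclerc-Schr\"oer (\cite{GLS1}) associate with the {\it Kronecker quiver}. He showed that the integral form of $U_q^+(w)$ is a quantum cluster algebra, that its cluster variables are dual canonical basis elements up to powers of $q^{1/2}$, and that they are given by a $q$-analogue of the Caldero-Zelevinsky formula (\cite{CZ}); see \cite[Theorems 5.3 and 5.6]{La}. His proof establishes eight recursions for basis elements simultaneously. Four further inductions give product expansions, the explicit formulae, quasi-commutativity and the exchange relations.

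Far more general theorems are known today. Quantum cluster structures for arbitrary $w$ are constructed in \cite{GLS2} and \cite{GY}. That all quantum cluster monomials are dual canonical is proved, in increasing generality, with quiver varieties (\cite{KQ}), quiver Hecke algebras (\cite{KKKO}) and common triangular bases (\cite{Q}). The closest elementary approach is that of Berenstein-Zelevinsky (\cite{BZ2}), who treat the Kronecker quiver as an example. They start from a given quantum cluster algebra and compare the standard monomial bases of adjacent seeds. To recover Lampe's results in this way one must also identify the algebra and its basis with $U_q^+(w)$ and its dual canonical basis, and compute the Laurent expansions.

The purpose of this article is a direct proof of Lampe's results; like \cite{La}, it does not treat general cluster monomials. From the theory of quantum groups we take only the presentation of $U_q^+(w)$ and the usual characterization of the dual canonical basis by bar-invariance and triangularity. In Section \ref{sec:quant} we twist the product and verify one cubic identity. In Section \ref{sec:basis} we use this identity as a linear recursion to {\it define} the candidates for the cluster variables. Their bar-invariance, which is the laborious step in \cite{La}, is then formal (Lemma \ref{lem:twosided}). So are the recursions that give triangularity (Lemma \ref{lem:mixed}) and the exchange relations (Lemma \ref{lem:exch}). We never compare the bases of two seeds. Theorem \ref{thm:basis} identifies the basis elements, Theorem \ref{thm:formula} gives the explicit formulae, and Theorem \ref{thm:main} gives the quantum cluster structure.

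Several ingredients are borrowed. The commutative linear recursion is used by Zelevinsky (\cite{Z}). Di Francesco-Kedem (\cite{DK}) and Ding-Xu (\cite{DX}) deduce noncommutative versions {\it from} the exchange relations; we argue in the opposite direction. The two recursions in the proof of Theorem \ref{thm:basis} are among Lampe's eight, and a coefficient-free form of one of them is in \cite{DX}. The estimates applied to them are those of Leclerc and Lampe (\cite[Section 4.2]{La}); compare also \cite[Section 6]{BZ2}. Twisting by a bicharacter is standard; see \cite{GL} for twists of graded quantum cluster algebras. The use of a generating function in Subsection \ref{sub:formula} follows \cite{DK} and \cite{DF}. What is new is the order of the argument, together with the twist that makes it short.

\section{The cluster algebra of Kronecker type}
\label{sec:classical}

In the polynomial ring $\Z[U_0,U_1,U_2,U_3]$ put $P_0=U_2U_0-U_1^2$ and $P_1=U_3U_1-U_2^2$. For $n\in\Z$ write $[n]_+=\max(n,0)$, $c_n=|n|-1$ and
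$$\tilde{B}_n=\begin{pmatrix}0&-2\\2&0\\-c_{n-2}&c_{n-3}\\-c_{n+1}&c_n\end{pmatrix}.$$
The cluster algebra $\A(\mathcal{C}_M)$ has initial cluster $(U_1,U_2,P_0,P_1)$ and exchange matrix $\tilde{B}_1$. The variables $P_0,P_1$ are frozen and are not inverted. (The matrix in \cite{La} is $-\tilde{B}_1$, which gives the same exchange relations.)

Since $c_k+c_{k+2}=2[c_{k+1}]_+$, mutation at the first index turns a frozen row $(-c_{k+1},c_k)$ into $(c_{k+1},-c_{k+2})$. Up to interchanging the first two indices, it therefore turns $\tilde{B}_n$ into $\tilde{B}_{n+1}$. Hence the seeds are $((U_n,U_{n+1},P_0,P_1),\tilde{B}_n)$ for $n\in\Z$, where
\begin{equation}\label{classical}
U_{n+1}U_{n-1}=P_0^{[-c_{n-3}]_+}P_1^{[-c_n]_+}U_n^2+P_0^{[c_{n-3}]_+}P_1^{[c_n]_+}.
\end{equation}

\section{The quantized algebra}
\label{sec:quant}

\subsection{The algebra $U_q^+(w)$ and its dual canonical basis}

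We follow the conventions of \cite{La}, but denote the product of $U_q^+(w)$ by a dot. The algebra is graded by the root lattice $\Z\alpha_1\oplus\Z\alpha_2$. Put $\beta_i=(i+1)\alpha_1+i\alpha_2$, and let $u_i$, for $0\le i\le3$, be the {\it dual root vector} of degree $\beta_i$. For $\ba=(a_3,a_2,a_1,a_0)\in\N^4$ put $|\ba|=\sum a_i$. We use two standard facts.

\begin{itemize}
\item[(F1)] The elements $E[\ba]=q^{\sum\binom{a_i}{2}}u_3^{a_3}\cdot u_2^{a_2}\cdot u_1^{a_1}\cdot u_0^{a_0}$ form a $\mathbb{Q}(q)$-basis of $U_q^+(w)$, the {\it dual PBW basis} (\cite[Proposition 40.2.1]{Lu}). The generators satisfy Damiani's relations (\cite{Da}; see also \cite[Section 4]{Te})
\begin{align*}
u_i\cdot u_{i+1}&=q^{-2}u_{i+1}\cdot u_i &&(0\le i\le2),\\
u_i\cdot u_{i+2}&=q^{-2}u_{i+2}\cdot u_i+(q^{-2}-1)u_{i+1}^2 &&(0\le i\le1),\\
u_0\cdot u_3&=q^{-2}u_3\cdot u_0+(q^{-4}-1)u_2\cdot u_1.
\end{align*}

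\item[(F2)] Let $\sigma$ be the ring anti-automorphism with $\sigma(q)=q^{-1}$ and $\sigma(u_i)=q^{2i}u_i$. The {\it dual canonical basis} of $U_q^+(w)$ consists of homogeneous elements $B[\ba]$ with
$$B[\ba]\in E[\ba]+\sum_{\ba'<\ba}q\Z[q]E[\ba'],\qquad \sigma(B[\ba])=q^{\operatorname{ht}B[\ba]-|\ba|^2}B[\ba].$$
Here $<$ is a lexicographic order and $\operatorname{ht}$ is the height of the degree, so that $\operatorname{ht}u_i=2i+1$. Such a description holds for every Weyl group element; see \cite[Theorem 4.29]{Ki} or \cite[Proposition 2.12]{KO}.
\end{itemize}

Adjoin $v=q^{1/2}$ and rescale by
$$x_i=v^{-1}u_i,\qquad e[\ba]=v^{-|\ba|^2}E[\ba],\qquad b[\ba]=v^{-|\ba|^2}B[\ba].$$
Put $\A=\bigoplus\Z[v^{\pm1}]e[\ba]$ and $L=\bigoplus\Z[v]e[\ba]$. By (F1), the {\it integral form} $\A$ is an iterated skew polynomial ring over $\Z[v^{\pm1}]$, so it has a skew field of fractions $\mathcal{F}$. At $v=1$ it specializes to $\Z[U_0,U_1,U_2,U_3]$, with $x_i\mapsto U_i$.

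There are two anti-involutions of $\A$. The {\it bar involution} is given on homogeneous elements by $\overline{f}=q^{-\operatorname{ht}f}\sigma(f)$. It inverts $v$ and fixes all $x_i$ and all $b[\ba]$. The {\it flip} is the $\Z[v^{\pm1}]$-linear anti-automorphism with $x_i^*=x_{3-i}$, which exists by the symmetry of the relations. It satisfies $e[a_3,a_2,a_1,a_0]^*=e[a_0,a_1,a_2,a_3]$.

Write $\equiv$ for congruence modulo $vL$. By (F2) the $b[\ba]$ form a $\Z[v]$-basis of $L$, so a bar-invariant element of $vL$ is zero. Thus
\begin{equation}\label{criterion}
\overline{f}=f\ \text{ and }\ f\equiv e[\ba]\quad\Longrightarrow\quad f=b[\ba].
\end{equation}

\subsection{The twisted product}

Let $\langle\,,\rangle$ be the alternating form on the root lattice with $\langle\alpha_1,\alpha_2\rangle=1$. Then $\langle\beta_i,\beta_j\rangle=j-i$.

\begin{defn}
The twisted product of homogeneous elements $f,g$ is
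$$fg=v^{\langle\deg f,\deg g\rangle}f\cdot g.$$
\end{defn}

{\it From now on, juxtaposition denotes the twisted product.} It is associative, and it does not change the powers of a homogeneous element. The bar involution inverts $v$ and the flip changes the sign of the form, so both remain anti-automorphisms. The relations (F1) become $x_{i+1}x_i=qx_ix_{i+1}$ and the second equalities in
\begin{align}
y_i&:=x_{i+2}x_i-qx_{i+1}^2=x_ix_{i+2}-q^{-1}x_{i+1}^2\qquad(i=0,1),\label{defy}\\
z&:=vx_3x_0-v^3x_2x_1=v^{-1}x_0x_3-v^{-3}x_1x_2.\label{defz}
\end{align}
These equalities say that $y_0,y_1,z$ are bar-invariant. Their degrees are $2\beta_1$, $2\beta_2$ and $\beta_1+\beta_2=\beta_3+\beta_0$. Moreover $y_0^*=y_1$ and $z^*=z$.

\begin{lemma}\label{lem:central}
The elements $y_0,y_1$ are central for the twisted product, and for $n=1,2$ we have
\begin{align}
zx_n&=vy_0x_{n+1}+v^{-1}y_1x_{n-1},\label{left}\\
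x_nz&=v^{-1}y_0x_{n+1}+vy_1x_{n-1}.\label{right}
\end{align}
\end{lemma}

\begin{proof}
The element $x_1$ commutes with $x_2x_0$, hence with $y_0$. The two expressions for $y_0$ give
$$x_0y_0=x_0x_2x_0-q^{-1}x_1^2x_0=y_0x_0,\qquad x_2y_0=x_2x_0x_2-qx_1^2x_2=y_0x_2.$$
By the flip, $y_1$ commutes with $x_1,x_2,x_3$. The two expressions for $z$ give
\begin{align*}
x_2z&=v^{-1}x_3(y_0+qx_1^2)-v^3x_2^2x_1=v^{-1}x_3y_0+vy_1x_1,\\
x_2z&=v^{-1}(y_0+qx_1^2)x_3-v^{-1}x_1x_2^2=v^{-1}y_0x_3+vx_1y_1.
\end{align*}
Hence $x_3y_0=y_0x_3$, so $y_0$ and $y_1=y_0^*$ are central. We have also obtained (\ref{right}) for $n=2$. The other three identities are its images under the bar involution, the flip and their composite.
\end{proof}

In particular, $x_1,x_2,y_0,y_1$ quasi-commute for both products. Their ordered monomials are linearly independent over $\Z[v^{\pm1}]$, because $U_1,U_2,P_0,P_1$ are algebraically independent. Together with their inverses they therefore generate a graded {\it quantum torus} $\T\subset\mathcal{F}$, which contains $\A$ by (\ref{defy}). Both involutions extend to $\mathcal{F}$ and preserve $\T$, and the twisted product extends to $\T$.

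\section{A family of dual canonical basis elements}
\label{sec:basis}

\subsection{A two-sided linear recursion}

Since $y_0,y_1$ are invertible in $\T$, a solution of the recursion (\ref{left}) in $\T$ is determined by any two consecutive terms.

\begin{defn}
Extend $x_0,x_1,x_2,x_3$ to a sequence $(x_n)_{n\in\Z}$ in $\T$ by requiring (\ref{left}) for all $n$, and put
$$X_n=y_0^{[n-3]_+}y_1^{[-n]_+}x_n.$$
Define Chebyshev elements by $S_{-1}=0$, $S_0=1$ and $S_{n+1}=zS_n-y_0y_1S_{n-1}$ for $n\ge0$.
\end{defn}

The element $x_n$ is homogeneous of degree $\beta_n$. For $n\ge0$, the elements $S_n$ and $X_{n+3}$ have degrees $n\beta_3+n\beta_0$ and $(n+1)\beta_3+n\beta_0$. Each $S_n$ lies in the commutative ring $\Z[z,y_0,y_1]$, so it is bar-invariant.

\begin{lemma}\label{lem:twosided}
For every $n\in\Z$, equation (\ref{right}) holds, $\overline{X_n}=X_n$, and $X_n^*=X_{3-n}$.
\end{lemma}

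\begin{proof}
The solutions of (\ref{left}) are closed under sums, shifts of the index, and right multiplication by a fixed element. Hence the sequence
$$x_nz-v^{-1}y_0x_{n+1}-vy_1x_{n-1}$$
is a solution. It vanishes for $n=1,2$, and so it vanishes for all $n$. This proves (\ref{right}).

Applying the two involutions to (\ref{right}), we see that the sequences $(\overline{x_n})$ and $(x_{3-n}^*)$ solve (\ref{left}). They agree with $(x_n)$ for $n=1,2$, hence everywhere. The claims about $X_n$ follow.
\end{proof}

\begin{lemma}\label{lem:mixed}
For $n\ge0$ and $i\in\Z$ we have
\begin{align}
v^{-n}y_0^nx_{n+i}&=x_iS_n-vy_1x_{i-1}S_{n-1},\label{xfromS}\\
S_n&=v^ny_0^{n-1}\left(x_{n+2}x_0-qx_{n+1}x_1\right).\label{Sfromx}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{right}), both sides of (\ref{xfromS}) satisfy $f_{n+1}=f_nz-y_0y_1f_{n-1}$ for $n\ge1$. They agree trivially for $n=0$, and by (\ref{right}) for $n=1$.

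By (\ref{left}), both sides of (\ref{Sfromx}) satisfy $f_{n+1}=zf_n-y_0y_1f_{n-1}$ for $n\ge1$. They agree for $n=0,1$ by the definitions of $y_0$ and $z$.
\end{proof}

\subsection{Triangularity}

Let $L_{m,n}$ be the homogeneous component of $L$ of degree $m\beta_3+n\beta_0$.

\begin{lemma}\label{lem:lattice}
We have $y_0L\subseteq L$ and $y_1L\subseteq L$. If $f\in L_{m,n}$, then
$$v^nx_3f,\qquad v^mx_2f,\qquad v^nfx_1,\qquad v^mfx_0$$
lie in $L$. For $f=e[m,0,0,n]$, the first of these is $e[m+1,0,0,n]$ and the last is $e[m,0,0,n+1]$.
\end{lemma}

\begin{proof}
By the flip it suffices to treat $x_3$, $x_2$ and $y_1$. In terms of the twisted product,
$$e[\ba]=v^{a_3a_0-a_3a_2-a_2a_1-a_1a_0}x_3^{a_3}x_2^{a_2}x_1^{a_1}x_0^{a_0}.$$
Using $x_{i+1}x_i=qx_ix_{i+1}$ we obtain
\begin{align*}
x_3e[\ba]&=v^{a_2-a_0}e[a_3+1,a_2,a_1,a_0],\\
x_2e[\ba]&=v^{a_1-a_3}e[a_3,a_2+1,a_1,a_0],\\
y_1e[\ba]&=e[a_3+1,a_2,a_1+1,a_0]-q^{a_3+a_1+1}e[a_3,a_2+2,a_1,a_0].
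\end{align*}
For the last line, insert the central element $y_1=x_3x_1-qx_2^2$ directly after $x_3^{a_3}$. Finally, $\beta_1$ and $\beta_2$ are positive rational combinations of $\beta_3$ and $\beta_0$. Hence $e[\ba]\in L_{m,n}$ forces $a_3\le m$ and $a_0\le n$, and the claims follow.
\end{proof}

\begin{theorem}\label{thm:basis}
For every $n\ge0$ we have
$$S_n=b[n,0,0,n],\qquad X_{n+3}=b[n+1,0,0,n],\qquad X_{-n}=b[n,0,0,n+1].$$
\end{theorem}

\begin{proof}
All these elements are bar-invariant, and $X_{-n}=X_{n+3}^*$. By (\ref{criterion}) it suffices to prove that $S_n\equiv e[n,0,0,n]$ and $X_{n+3}\equiv e[n+1,0,0,n]$.

We use induction along the sequence $S_0,X_3,S_1,X_4,S_2,\ldots$. The claim is clear for $S_0=1$, $X_3=x_3$ and $S_1=e[1,0,0,1]-q^2e[0,1,1,0]$. For the later terms, Lemma \ref{lem:mixed} gives
\begin{align*}
X_{n+3}&=v^nx_3S_n-v^2y_1\left(v^{n-1}x_2S_{n-1}\right)&&(n\ge1),\\
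S_n&=v^nX_{n+2}x_0-v^4y_0\left(v^{n-2}X_{n+1}x_1\right)&&(n\ge2).
\end{align*}
By induction, the elements $S_k$ and $X_{k+3}$ on the right are congruent to $e[k,0,0,k]$ and $e[k+1,0,0,k]$, and they lie in $L_{k,k}$ and $L_{k+1,k}$, respectively. By Lemma \ref{lem:lattice}, the first summand in each line is congruent to the required basis element, and the second lies in $vL$.
\end{proof}

The formula for $y_1e[\ba]$, together with (\ref{criterion}), also gives $y_1b[\ba]=b[\ba+(1,0,1,0)]$. By the flip, $y_0b[\ba]=b[\ba+(0,1,0,1)]$. Thus $y_0$ and $y_1$ are rescaled dual canonical basis elements, and the linear recursions for $X_n$ and $S_n$ are the product expansions of \cite[Corollary 4.4]{La}.

\section{The quantum cluster structure}

\subsection{The explicit formulae}
\label{sub:formula}

Put $[r]=(q^r-q^{-r})/(q-q^{-1})$ and $\qbin{r}{l}=\prod_{i=1}^{l}[r+1-i]/[i]$ for $r\in\Z$ and $l\in\N$. We use the $q$-binomial theorem in the form
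\begin{equation}\label{qbinomial}
\prod_{i=0}^{r-1}\left(1-q^{\pm2i}T\right)^{-1}=\sum_{l\ge0}q^{\pm(r-1)l}\qbin{r+l-1}{l}T^l\qquad(r\ge0).
\end{equation}
The monomials $x^{(i,j)}=v^{-ij}x_2^ix_1^j\in\T$ satisfy $x^{(i,j)}x^{(k,l)}=v^{il-jk}x^{(i+k,j+l)}$.

\begin{theorem}\label{thm:formula}
Let $n\ge0$ and $m\in\{n,n+1\}$. Then
\begin{equation}\label{laurent}
b[m,0,0,n]=\sum_{\substack{k,l\ge0\\k+l\le m}}\qbin{n-k}{l}\qbin{m-l}{k}y_1^{m-k}y_0^{n-l}x^{(2k-n,2l-m)}.
\end{equation}
\end{theorem}

\begin{proof}
Substitute $x_3=(y_1+qx_2^2)x_1^{-1}$ in the formula (\ref{right}) for $x_2z$. This gives $z=\xi+\eta+\zeta$, where
$$\xi=y_1x^{(-1,1)},\qquad\eta=y_0x^{(1,-1)},\qquad\zeta=y_0y_1x^{(-1,-1)}.$$
We have $\xi\eta=\eta\xi=y_0y_1$, $\zeta\xi=q^{-2}\xi\zeta$ and $\zeta\eta=q^2\eta\zeta$. Let $t$ be a central variable and put $\Delta=(1-\xi t)(1-\eta t)$. Then
$$G:=\sum_{r\ge0}S_rt^r=\left(1-zt+y_0y_1t^2\right)^{-1}=(\Delta-\zeta t)^{-1}=\sum_{j\ge0}\Delta^{-1}\left(\zeta t\Delta^{-1}\right)^j.$$
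Put $d=m-n\in\{0,1\}$. Moving every $\zeta$ to the right and using (\ref{qbinomial}), we get
\begin{align*}
(1-\xi t)^dG&=\sum_{j\ge0}\ \prod_{i=d}^{j}\left(1-q^{-2i}\xi t\right)^{-1}\prod_{i=0}^{j}\left(1-q^{2i}\eta t\right)^{-1}\zeta^jt^j\\
&=\sum_{j,k,l\ge0}q^{-dl}\qbin{j+l-d}{l}\qbin{j+k}{k}q^{j(k-l)}\xi^l\eta^k\zeta^jt^{j+k+l}.
\end{align*}
Here $q^{j(k-l)}\xi^l\eta^k\zeta^j=y_1^{j+l}y_0^{j+k}x^{(k-l-j,l-k-j)}$. The coefficient of $t^m$ is therefore
$$S_m-d\,\xi S_{m-1}=\sum_{k+l\le m}q^{-dl}\qbin{n-k}{l}\qbin{m-l}{k}y_1^{m-k}y_0^{m-l}x^{(2k-m,2l-m)}.$$
For $d=0$ this is (\ref{laurent}), by Theorem \ref{thm:basis}. For $d=1$, multiply on the left by $v^my_0^{-1}x_2$. Since $x_2\xi=vy_1x_1$, the left side becomes $X_{n+3}$, by (\ref{xfromS}) with $i=2$. On the right side we have $v^mq^{-l}x_2x^{(2k-m,2l-m)}=x^{(2k-n,2l-m)}$.
\end{proof}

Let us translate (\ref{laurent}) into the original product. Put $p_i=q^2y_i=u_{i+2}\cdot u_i-q^2u_{i+1}^2$. The definitions give
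\begin{align*}
u_2^n\cdot B[m,0,0,n]\cdot u_1^m&=v^{3m^2+3n^2+mn+m+n}\,x_2^n\,b[m,0,0,n]\,x_1^m,\\
p_1^{m-k}\cdot u_2^{2k}\cdot u_1^{2l}\cdot p_0^{n-l}&=v^{4mn+4m+4n-2k-2l}\,y_1^{m-k}y_0^{n-l}x_2^{2k}x_1^{2l}.
\end{align*}
Hence
$$u_2^n\cdot B[m,0,0,n]\cdot u_1^m=\sum_{k+l\le m}q^{h}\qbin{n-k}{l}\qbin{m-l}{k}\,p_1^{m-k}\cdot u_2^{2k}\cdot u_1^{2l}\cdot p_0^{n-l},$$
where $h=n(m-3)+k(m+1)+l(n+1)-2kl$ for both values of $m$. If $m=n+1$, the terms with $k+l=m$ and $l>0$ vanish. These are exactly the two formulae of \cite[Theorem 5.3]{La}.

\subsection{Quasi-commutativity and the exchange relations}

\begin{lemma}\label{lem:exch}
For every $n\in\Z$ we have $X_{n+1}X_n=qX_nX_{n+1}$ and
\begin{equation}\label{exchange}
X_{n+1}X_{n-1}=q\,y_0^{[-c_{n-3}]_+}y_1^{[-c_n]_+}X_n^2+y_0^{[c_{n-3}]_+}y_1^{[c_n]_+}.
\end{equation}
\end{lemma}

\begin{proof}
Put $D(m,n)=x_{m+1}x_n-qx_mx_{n+1}$. By (\ref{left}) and (\ref{right}), the equation $(x_mz)x_n=x_m(zx_n)$ reads
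$$y_0D(m,n)=y_1D(m-1,n-1).$$
Since $D(0,0)=0$ and $D(1,0)=y_0$, it follows that
$$x_{n+1}x_n=qx_nx_{n+1},\qquad x_{n+1}x_{n-1}=qx_n^2+y_0^{2-n}y_1^{n-1}.$$
To pass from $x_n$ to $X_n$, use the identities
$$[k+1]_++[k-1]_+=2[k]_++[-c_k]_+=k+1+[c_k]_+,$$
with $k=n-3$ for the exponent of $y_0$ and $k=-n$ for the exponent of $y_1$.
\end{proof}

\subsection{Conclusion}

We recall the definitions of \cite[Section 4]{BZ1}, which refer to the original product. A {\it quantum seed} consists of an exchange matrix $\tilde{B}$ and generators $(Z_1,\ldots,Z_4)$ of a quantum torus with skew field of fractions $\mathcal{F}$, where $Z_i\cdot Z_j=q^{\lambda_{ij}}Z_j\cdot Z_i$. The matrix $\Lambda=(\lambda_{ij})$ must be {\it compatible} with $\tilde{B}$, i.e. $\tilde{B}^T\Lambda$ is a diagonal matrix with positive diagonal entries, followed by zero columns. For $\mathbf{g}\in\Z^4$ put
$$M(\mathbf{g})=v^{\sum_{i>j}g_ig_j\lambda_{ij}}Z_1^{g_1}\cdot Z_2^{g_2}\cdot Z_3^{g_3}\cdot Z_4^{g_4}.$$
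These monomials are bar-invariant if the $Z_i$ are. Mutation at $k$ mutates $\tilde{B}$ as usual and replaces $Z_k$ by
$$M\left([\mathbf{b}_k]_+-\delta_k\right)+M\left([-\mathbf{b}_k]_+-\delta_k\right),$$
where $\mathbf{b}_k$ is the $k$th column of $\tilde{B}$ and $\delta_k$ is the $k$th unit vector. The result is again a quantum seed. The {\it quantum cluster algebra} is the $\Z[v^{\pm1}]$-algebra generated by the variables of all seeds obtained by iterated mutation. As in \cite{La}, the frozen variables are not inverted.

Put $\Sigma_n=((X_n,X_{n+1},y_0,y_1),\tilde{B}_n)$.

\begin{theorem}[Lampe]\label{thm:main}
The integral form $(\A,\cdot)$ of $U_q^+(w)$ is the quantum cluster algebra with initial seed $\Sigma_1$. Its quantum cluster variables are $X_1=q^{-1/2}B[0,0,1,0]$, $X_2=q^{-1/2}B[0,1,0,0]$ and, for $n\ge0$,
$$X_{n+3}=q^{-\frac12(2n+1)^2}B[n+1,0,0,n],\qquad X_{-n}=q^{-\frac12(2n+1)^2}B[n,0,0,n+1].$$
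For every $n\in\Z$, the element $X_n$ specializes to $U_n$ at $q^{1/2}=1$. In particular, each cluster variable of $\A(\mathcal{C}_M)$ is the classical limit of a dual canonical basis element.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:central} we have $y_i\cdot f=q^{-\langle\deg y_i,\deg f\rangle}f\cdot y_i$ for homogeneous $f$. Together with $x_1\cdot x_2=q^{-2}x_2\cdot x_1$, this gives for $(x_1,x_2,y_0,y_1)$
$$\Lambda=\begin{pmatrix}0&-2&0&-2\\2&0&2&0\\0&-2&0&-4\\2&0&4&0\end{pmatrix},\qquad
\tilde{B}_1^T\Lambda=\begin{pmatrix}2&0&0&0\\0&2&0&0\end{pmatrix}.$$
Hence $\Sigma_1$ is a quantum seed.

Suppose that $\Sigma_n$ is a quantum seed, and let $M(\mathbf{g})+M(\mathbf{g}')$ be the new variable obtained by mutation at the first index. On homogeneous elements the two products differ only by powers of $v$. Thus (\ref{exchange}), with $n+1$ in place of $n$, gives
$$X_{n+2}=v^rM(\mathbf{g})+v^{r'}M(\mathbf{g}')$$
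for some integers $r,r'$. The elements $X_{n+2}$, $M(\mathbf{g})$ and $M(\mathbf{g}')$ are bar-invariant, and the last two are linearly independent. Hence $r=r'=0$. In the same way, (\ref{exchange}) shows that mutation at the second index produces $X_{n-1}$.

By Section \ref{sec:classical}, the two mutations of $\Sigma_n$ are therefore $\Sigma_{n+1}$ and $\Sigma_{n-1}$, up to relabelling. So the quantum cluster algebra is generated by $y_0,y_1$ and the $X_n$. These elements lie in $\A$ by Theorem \ref{thm:basis}, and they include the generators $x_0,\ldots,x_3$ of $\A$. Hence the two algebras coincide.

The formulae for the $X_n$ restate Theorem \ref{thm:basis}; for $X_1$ and $X_2$ they follow from (\ref{criterion}). Finally, (\ref{exchange}) becomes (\ref{classical}) at $v=1$, so $X_n$ specializes to $U_n$.
\end{proof}

\begin{thebibliography}{KKKO}

\bibitem[BZ1]{BZ1}
A. Berenstein, A. Zelevinsky,
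\emph{Quantum cluster algebras},
Adv. Math. {\bf 195} (2005), 405--455.

\bibitem[BZ2]{BZ2}
A. Berenstein, A. Zelevinsky,
\emph{Triangular bases in quantum cluster algebras},
Int. Math. Res. Not. (2014), 1651--1688, arXiv:1206.3586.

\bibitem[CZ]{CZ}
P. Caldero, A. Zelevinsky,
\emph{Laurent expansions in cluster algebras via quiver representations},
Moscow Math. J. {\bf 6} (2006), 411--429.

\bibitem[Da]{Da}
I. Damiani,
\emph{A basis of type Poincar\'e-Birkhoff-Witt for the quantum algebra of $\widehat{sl}(2)$},
J. Algebra {\bf 161} (1993), 291--310.

\bibitem[DF]{DF}
P. Di Francesco,
\emph{Quantum $A_r$ $Q$-system solutions as $q$-multinomial series},
arXiv:1104.0339.

\bibitem[DK]{DK}
P. Di Francesco, R. Kedem,
\emph{Discrete non-commutative integrability: the proof of a conjecture by M. Kontsevich},
arXiv:0909.0615.

\bibitem[DX]{DX}
M. Ding, F. Xu,
\emph{Bases of the quantum cluster algebra of the Kronecker quiver},
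arXiv:1004.2349.

\bibitem[FZ]{FZ}
S. Fomin, A. Zelevinsky,
\emph{Cluster algebras I: Foundations},
J. Amer. Math. Soc. {\bf 15} (2002), 497--529.

\bibitem[GLS1]{GLS1}
C. Gei\ss, B. Leclerc, J. Schr\"oer,
\emph{Cluster algebra structures and semicanonical bases for unipotent groups},
arXiv:math/0703039.

\bibitem[GLS2]{GLS2}
C. Gei\ss, B. Leclerc, J. Schr\"oer,
\emph{Cluster structures on quantum coordinate rings},
Selecta Math. {\bf 19} (2013), 337--397.

\bibitem[GY]{GY}
K. Goodearl, M. Yakimov,
\emph{Quantum cluster algebra structures on quantum nilpotent algebras},
Mem. Amer. Math. Soc. {\bf 247} (2017).

\bibitem[GL]{GL}
J. Grabowski, S. Launois,
\emph{Graded quantum cluster algebras and an application to quantum Grassmannians},
arXiv:1301.2133.

\bibitem[KKKO]{KKKO}
S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh,
\emph{Monoidal categorification of cluster algebras},
J. Amer. Math. Soc. {\bf 31} (2018), 349--426.

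\bibitem[Ki]{Ki}
Y. Kimura,
\emph{Quantum unipotent subgroup and dual canonical basis},
Kyoto J. Math. {\bf 52} (2012), 277--331.

\bibitem[KO]{KO}
Y. Kimura, H. Oya,
\emph{Quantum twist maps and dual canonical bases},
arXiv:1604.07748.

\bibitem[KQ]{KQ}
Y. Kimura, F. Qin,
\emph{Graded quiver varieties, quantum cluster algebras and dual canonical basis},
Adv. Math. {\bf 262} (2014), 261--312.

\bibitem[La]{La}
P. Lampe,
\emph{A quantum cluster algebra of Kronecker type and the dual canonical basis},
Int. Math. Res. Not. (2011), 2970--3005, arXiv:1002.2762.

\bibitem[Lu]{Lu}
G. Lusztig,
\emph{Introduction to quantum groups},
Progr. Math. {\bf 110}, Birkh\"auser (1993).

\bibitem[Q]{Q}
F. Qin,
\emph{Dual canonical bases and quantum cluster algebras},
arXiv:2003.13674.

\bibitem[Te]{Te}
P. Terwilliger,
\emph{The algebra $U_q^+$ and its alternating central extension $\mathcal{U}_q^+$},
arXiv:2106.14884.

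\bibitem[Z]{Z}
A. Zelevinsky,
\emph{Semicanonical basis generators of the cluster algebra of type $A_1^{(1)}$},
arXiv:math/0606775.

\end{thebibliography}

\end{document}
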